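\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\title{A short proof that highly connected graphs are pancyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Letzter proved that every sufficiently large graph whose vertex-connectivity exceeds its independence number is \emph{pancyclic}, that is, it has a cycle of each length from $3$ up to its order. This settled a 1990 conjecture of Jackson and Ordaz for large graphs. We give a short proof of Letzter's theorem that assumes only the theorems of Menger and Ramsey.
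\end{abstract}

\section{Introduction}

An $n$-vertex graph is \emph{Hamiltonian} if it has a cycle of length $n$, and \emph{pancyclic} if it has cycles of all the lengths $3,\ldots,n$. Bondy \cite{bondy} showed that Dirac's minimum degree condition for Hamiltonicity already forces pancyclicity, unless the graph is complete bipartite. He later suggested that most sufficient conditions for Hamiltonicity behave in this way.

A natural test case is the condition $\kappa(G)\ge\alpha(G)$ of Chv\'atal and Erd\H{o}s \cite{CE}, where $\kappa$ is the vertex-connectivity and $\alpha$ the independence number. Jackson and Ordaz \cite{JO} conjectured that the strict inequality implies pancyclicity. A theorem of Erd\H{o}s \cite{erdos} gives this when $|G|$ is large in terms of $\alpha(G)$. Keevash and Sudakov \cite{KS} showed that $\kappa(G)\ge600\alpha(G)$ suffices, and Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS1} lowered the factor to $1+o(1)$. Letzter then proved the conjecture for all large graphs.

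\begin{theorem}[Letzter \cite{letzter}]\label{thm:main}
For some absolute constant $n_0$, every graph $G$ with $|G|\ge n_0$ and $\kappa(G)>\alpha(G)$ is pancyclic.
\end{theorem}

We know of two earlier proofs. Letzter's treats three ranges of cycle lengths by different methods. It relies on two bounds for cycle-complete Ramsey numbers \cite{EFRS,KLS}, the Bondy--Simonovits theorem \cite{BS}, two path-shortening lemmas from \cite{DMS1,DMS2}, and the main theorem of \cite{DMS2}. The second is due to Liu, Yang and Zeng \cite{LYZ}, who obtain a stronger result: for large graphs with a triangle, $\kappa(G)\ge\alpha(G)$ is enough. They split into regimes according to the size of $|G|$ relative to $\alpha(G)$, and use similar tools together with a theorem of Brandt, Faudree and Goddard. The proof given here needs none of these results. Once $\alpha(G)$ exceeds an absolute constant, it uses no estimate on $|G|$ at all.

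The general plan comes from \cite{DMS1,letzter}. One keeps many short chords on a cycle, brings the cycle close to the target length, and corrects the error with the chords. From \cite{letzter} we also take the use of chords of length $2$ and $3$, the rotation through first and third predecessors, and the idea of stopping when no path on five vertices is left outside the cycle. Everything we borrow is proved again below.

\paragraph{Three new arguments.}
The savings come mainly from the following.
\begin{itemize}
\item \emph{Two crossing edges.} Ramsey's theorem finds two edges in crossing position among a bounded number of independent sets of size $\Omega(\alpha(G))$ (Proposition~\ref{prop:cross}). This lets us both lengthen and shorten a cycle by a controlled amount, and no middle range of lengths is needed.
\item \emph{Two fans.} Take a path outside the cycle, and a fan to the cycle from each of its ends. The fans must have nearly the same endpoints, and by Menger's theorem any two common endpoints are linked through the whole path (Claim~\ref{claim:Z}). This replaces the structural analysis of the components outside the cycle in \cite{letzter,LYZ}.
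\item \emph{A spider.} One construction gives all lengths from $5$ to $\alpha(G)/200$, and also the starting cycle for all greater lengths (Lemma~\ref{lem:start}). It replaces the cycle-complete Ramsey bounds, the Tur\'an bound, and the separate arguments for lengths $5$, $6$ and $7$.
\end{itemize}

\paragraph{Organisation of the paper.}
Section~\ref{sec:main} states five lemmas and deduces Theorem~\ref{thm:main} from them. Section~\ref{sec:prelims} collects the common tools. The lemmas are proved in Sections~\ref{sec:start} to~\ref{sec:small}, and Section~\ref{sec:conc} contains closing remarks.

\section{Proof of the main theorem}\label{sec:main}

Throughout, $G$ is an $n$-vertex graph with $\kappa(G)>\alpha(G)=\alpha$, and
\[
t=\floor{\alpha/10^4}.
\]
Every vertex has more than $\alpha$ neighbours, so $G$ contains a triangle.

A \emph{detour} is a path of length $2$ or $3$ whose ends are adjacent in $G$. To \emph{bypass} it is to replace it by the edge between its ends. A path or cycle is \emph{$k$-flexible} if it contains $k$ edge-disjoint detours, at least one of them of length $2$. The name is explained by the following fact (cf.\ \cite[Proposition 3.2]{letzter}).

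\begin{proposition}\label{prop:flex}
If $\ell\ge3$ and $G$ has a $k$-flexible cycle $C$ with $\ell\le|C|\le\ell+k$, then $G$ has an $\ell$-cycle.
\end{proposition}

\begin{proof}
Set aside one detour of length $2$. Bypass the others one at a time until the length is $\ell$ or $\ell+1$. If it is $\ell+1$, bypass the detour that was set aside.
\end{proof}

Our first two lemmas create a flexible cycle and make it grow.

\begin{lemma}[Starting]\label{lem:start}
Let $\alpha$ be large, and suppose that $G$ has no $\ell$-cycle, where $\ell\ge3$. Then $\ell\ge5$, and for all positive integers $k,p$ with $6k-1\le p\le\alpha/200$ there is a $k$-flexible cycle $C$ with
\[
p\le|C|\le p+8\floor{\ell/60}+1.
\]
\end{lemma}

\begin{lemma}[Extending]\label{lem:extend}
Let $0<\eps<1$ and let $\alpha$ be large in terms of $\eps$. Suppose that $C$ is a $t$-flexible cycle, $|C|\ge20t$, and $G-V(C)$ contains a path on five vertices. Then there is a $t$-flexible cycle $C'$ with $|C|<|C'|\le(1+\eps)|C|$.
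\end{lemma}

The next two apply when the cycle passes the target length, or stops growing before it gets there.

\begin{lemma}[Overshooting]\label{lem:over}
There is an absolute constant $\eps\in(0,1)$ such that, for large $\alpha$, if $G$ has a $t$-flexible cycle $C$ with $\ell\le|C|\le(1+\eps)\ell$, then $G$ has an $\ell$-cycle.
\end{lemma}

\begin{lemma}[Undershooting]\label{lem:under}
Suppose that $C$ is a $100$-flexible cycle, $|C|<\ell\le n$, and $G-V(C)$ contains no path on five vertices. Then $G$ has an $\ell$-cycle.
\end{lemma}

The last is a weak form of the theorem of Erd\H{o}s \cite{erdos}.

\begin{lemma}\label{lem:small}
If $n$ is sufficiently large in terms of $\alpha$, then $G$ is pancyclic.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps$ as in Lemma~\ref{lem:over}. By Lemma~\ref{lem:small}, we may assume that $\alpha$ exceeds any given absolute constant. Suppose that $3\le\ell\le n$ and $G$ has no $\ell$-cycle. Then $\ell\ge5$ by Lemma~\ref{lem:start}.

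If $\ell\le\alpha/200$, put $k=8\floor{\ell/60}+1$ and $p=\ell$. Then $6k-1=48\floor{\ell/60}+5\le\ell$, so Lemma~\ref{lem:start} gives a $k$-flexible cycle of length between $\ell$ and $\ell+k$. This contradicts Proposition~\ref{prop:flex}.

If $\ell>\alpha/200$, apply Lemma~\ref{lem:start} with $k=t$ and $p=20t$. It gives a $t$-flexible cycle of length at least $20t$ and at most $\alpha/500+2\ell/15+1<\ell$. Let $C$ be a longest $t$-flexible cycle of length less than $\ell$; thus $|C|\ge20t$. By Lemma~\ref{lem:under}, there is a path on five vertices outside $C$. By Lemma~\ref{lem:extend} and the choice of $C$, some $t$-flexible cycle has length between $\ell$ and $(1+\eps)\ell$. This contradicts Lemma~\ref{lem:over}.
\end{proof}

\section{Preliminaries}\label{sec:prelims}

\paragraph{Arcs and ears.}
We write $|P|$ for the number of vertices of a path or cycle $P$; its length is its number of edges. Each cycle $C$ has a fixed orientation. The vertex $i$ steps before $u$ is $u^{-i}$, and $u^-=u^{-1}$; the same notation applies to sets. The arc that runs forwards from $u$ to $v$ is $C_{u\to v}$, and the one that runs backwards from $u$ to $v$ is $C_{u\leftarrow v}$. A \emph{$uv$-ear} is a path between distinct vertices $u,v$ of $C$ with no inner vertex on $C$. It may be a single edge.

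\paragraph{Switching.}
Let $C_{a\to b}$ and $C_{a'\to b'}$ be edge-disjoint arcs of positive length whose union is not all of $C$. Let $P$ be an $aa'$-ear and $Q$ a $bb'$-ear, with disjoint interiors. Then
\[
(b\,C_{b\to a'}\,a'\,P\,a\,C_{a\leftarrow b'}\,b'\,Q\,b)
\]
is a cycle, also when $b=a'$ or $b'=a$. We say that it is obtained by \emph{switching} the two arcs for the two ears. It loses the inner vertices of the arcs, gains those of the ears, and keeps every edge of $C$ outside the two arcs.

\paragraph{Fans.}
A \emph{fan} from a vertex $x\notin V(C)$ to $C$ is a family of paths from $x$ to $C$ which are disjoint apart from $x$ and meet $C$ only in their last vertices. These last vertices are the \emph{ends} of the fan. By Menger's theorem, in a $k$-connected graph there is such a fan with $\min\{k,|C|\}$ paths. We always take the paths of a fan to be induced, as we may. In particular, each has at most $2\alpha$ vertices.

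\subsection{Absorbing a vertex}

This is the argument of Chv\'atal and Erd\H{o}s \cite{CE}, with one vertex kept out as in \cite{letzter}.

\begin{proposition}\label{prop:absorb}
Let $C$ be a cycle and $x$ a vertex outside it. There is a path $Q$ in $G-V(C)$, with $x\in V(Q)$ and $|Q|\le4\alpha$, and a cycle on $V(C)\cup V(Q)$ which contains all but at most two edges of $C$. Moreover, $Q$ can be chosen to avoid any one given vertex $z\notin V(C)\cup\{x\}$.
\end{proposition}

\begin{proof}
Take a fan from $x$ to $C$ with $\min\{\alpha,|C|\}$ paths, avoiding $z$ if it is given, and let $U$ be its set of ends. The set $U^-\cup\{x\}$ has $\alpha+1$ vertices or contains $V(C)$, so it spans an edge. If this edge is $u^-x$, replace $u^-u$ by $u^-x$ followed by the fan path to $u$. If it is $u^-v^-$, switch the edges $u^-u$ and $v^-v$ for the edge $u^-v^-$ and the union of the fan paths to $u$ and $v$.
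\end{proof}

\subsection{Flexible paths}

The next proposition is essentially \cite[Lemma 3.1]{letzter}.

\begin{proposition}\label{prop:path}
Let $k\ge1$ and $L\ge3k-1$, and let $W$ be a set of vertices with $|W|+L\le\alpha/3$. If $u,v,w$ form a triangle, then the path $uvw$ can be continued beyond $w$, through vertices outside $W$, to a $k$-flexible path of length $L$.
\end{proposition}

\begin{proof}
Suppose that the current path has length less than $L$ and ends at $x$. Call a vertex \emph{available} if it is neither in $W$ nor on the path. Every vertex has at least $2\alpha/3+1$ available neighbours. Let $y$ be an available neighbour of $x$, and let $N_x$ and $N_y$ be the sets of available neighbours of $x$ and of $y$, with $y$ excluded.

If $N_x$ and $N_y$ share a vertex $a$, continue along $xay$. Otherwise $|N_x\cup N_y|>\alpha$, so this union spans an edge $ab$. Continue along $xab$ if $a,b\in N_x$, along $xyab$ if $a,b\in N_y$, and along $xaby$ if $a\in N_x$ and $b\in N_y$. In each case we add at most three edges and gain a detour. After $k-1$ such steps the path is $k$-flexible and has length at most $3k-1$. Now extend it greedily to length $L$.
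\end{proof}

\subsection{Two crossing edges}

\begin{proposition}\label{prop:cross}
For every positive integer $q$ there is $M=M(q)$ with the following property. If $A_1,B_1,\ldots,A_M,B_M$ are disjoint independent sets in $G$, each of size greater than $\alpha/q$, then for some $i\ne j$ there is both an $A_i$--$A_j$ edge and a $B_i$--$B_j$ edge.
\end{proposition}

\begin{proof}
Suppose not. Colour the pair $ij$ red if there is no $A_i$--$A_j$ edge, and blue otherwise, in which case there is no $B_i$--$B_j$ edge. For large $M$, Ramsey's theorem gives a monochromatic set of $q$ indices. The union of the corresponding sets $A_i$ (if red) or $B_i$ (if blue) is independent and has more than $\alpha$ vertices, a contradiction.
\end{proof}

\section{Short cycles}\label{sec:start}

To prove Lemma~\ref{lem:start} we build a flexible path and close it by a short one. A given path need not close quickly, so we grow many paths from one vertex and show that two of them end near each other. This develops the arguments for $5$-cycles in \cite{DMS1,letzter}, which start from a matching in a neighbourhood.

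\begin{proof}[Proof of Lemma~\ref{lem:start}]
Take a triangle in $G$, and consider the sets of neighbours of its three vertices outside the triangle. If $G$ has no $4$-cycle, then these sets are disjoint, no edge joins two of them, and each induces a graph of maximum degree at most $1$. This gives an independent set of size at least $3(\alpha-1)/2>\alpha$, which is impossible. Hence $\ell\ge5$.

Suppose first that no neighbourhood contains a matching with $120$ edges. Deleting the vertices of a maximal matching shows that every neighbourhood contains an independent set of size at least $\alpha-240$. By Proposition~\ref{prop:path}, there is a $k$-flexible path $P$ of length $p-2$. Each end of $P$ has an independent set of more than $\alpha/2$ neighbours outside $P$. These two sets intersect or are joined by an edge, so $P$ lies in a cycle of length $p$ or $p+1$, as required.

Now suppose that the neighbourhood of some vertex $u$ contains a matching $v_1w_1,\ldots,v_{120}w_{120}$. Put $L=\ceil{p/2}-1\ge3k-1$. Using Proposition~\ref{prop:path}, continue the paths $uv_iw_i$ one after another to $k$-flexible paths $P_i$ of length $L$ which are disjoint apart from $u$. This is possible because their joint vertex set $S$ has size $120L+1\le60p$, and $61p\le\alpha/3$. Let $z_i$ be the last vertex of $P_i$. For $i\ne j$, there is a $k$-flexible path of length exactly $p-2$ from $z_i$ to $z_j$ in $G[S]$: take $P_i\cup P_j$, and bypass $uv_iw_i$ if $p$ is odd.

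Let $H=G-S$. As $|S|\le\alpha/3$, the graph $H$ is connected, and every vertex $v$ of $G$ has a set $N_H(v)$ of at least $\alpha/2$ neighbours in $H$. Since $G$ has no $\ell$-cycle, $N_H(v)$ contains no path on $\ell-1$ vertices. So every subgraph of $G[N_H(v)]$ has a vertex of degree less than $\ell$, and $G[N_H(v)]$ is $\ell$-colourable. Thus there is an independent set $I(v)\subseteq N_H(v)$ with $|I(v)|\ge\alpha/(2\ell)$.

Put $s=\floor{\ell/60}$. If $N_H(z_i)$ and $N_H(z_j)$ are at distance at most $8s+1$ in $H$ for some $i\ne j$, then the above path from $z_i$ to $z_j$ lies in a cycle of length between $p$ and $p+8s+1$, and we are done. Suppose not, and let $B_i$ be the set of vertices at distance at most $4s$ from $N_H(z_i)$ in $H$. The sets $B_i$ are then disjoint, with no edges between them.

Let $z_{i,0}=z_i$. For $1\le j\le s$, choose $z_{i,j}$ at distance exactly $4j-1$ from $N_H(z_i)$ in $H$; it exists because $H$ is connected and $B_i\ne V(H)$. For $0\le j\le s$, all vertices of $I(z_{i,j})$ are at distance between $4j-2$ and $4j$ from $N_H(z_i)$. Hence the $120(s+1)$ sets $I(z_{i,j})$ are disjoint, with no edges between them. Their union is an independent set of size at least $60(s+1)\alpha/\ell>\alpha$, a contradiction.
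\end{proof}

\section{Extending a flexible cycle}\label{sec:extend}

In this section we prove Lemma~\ref{lem:extend}. We first try to lengthen $C$ without touching its $t$ detours. If this fails, we find two further detours, and can then afford to apply Proposition~\ref{prop:absorb}. The use of alternate vertices on long fan paths comes from \cite[Lemma 2.10]{DMS1}, and the rotation in the final step is Letzter's \cite{letzter}.

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Fix $t$ edge-disjoint detours in $C$, one of them of length $2$, and let $E$ be their set of edges; so $|E|\le3t$. Call $u\in V(C)$ \emph{free} if the arc $C_{u^{-3}\to u}$ has no edge in $E$. All but at most $5t$ vertices of $C$ are free. Put
\[
r=\floor{\eps|C|/13},\qquad d=\floor{\sqrt{\alpha}}.
\]
As $\alpha$ is large and $|C|\ge20t$, we have $5\le d\le\eps t\le r$. Every cycle that contains $E$ is $t$-flexible, so we may assume that
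\begin{equation}\label{eq:stuck}
\text{no cycle $C'$ containing $E$ satisfies $|C|<|C'|\le|C|+13r$.}
\end{equation}

\begin{claim}\label{claim:long}
In any fan to $C$, fewer than $4t$ paths have length at least $3r$.
\end{claim}

\begin{proof}
Suppose that $4t$ paths have length at least $3r$. Their ends cut $C$ into $4t$ arcs. At most $3t$ of these contain an edge of $E$, and at most $|C|/r\le14/\eps\le t/2$ have length greater than $r$. Among the remaining arcs, choose at least $t/6$ vertex-disjoint ones $C_{a_i\to b_i}$.

Let $A_i$ consist of the vertices at distances $r,r+2,\ldots,3r-2$ from $a_i$ along its fan path, and define $B_i$ in the same way for $b_i$. These are disjoint independent sets of size $r\ge\eps t>\eps\alpha/10^5$. Since $t/6\ge M(\ceil{10^5/\eps})$, Proposition~\ref{prop:cross} gives $i\ne j$ with an $A_i$--$A_j$ edge and a $B_i$--$B_j$ edge. Following the fan paths from these edges to $C$, we get an $a_ia_j$-ear and a $b_ib_j$-ear. They are disjoint, and each has between $2r$ and $6r$ inner vertices. Switching $C_{a_i\to b_i}$ and $C_{a_j\to b_j}$ for these ears loses fewer than $2r$ vertices and gains between $4r$ and $12r$, contrary to \eqref{eq:stuck}.
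\end{proof}

Let $D$ be a longest path in $G-V(C)$ subject to $|D|\le d$, and let $x,y$ be its ends. By hypothesis, $|D|\ge5$.

\begin{claim}\label{claim:Z}
There is a set $Z$ of at least $\alpha-20t$ free vertices, any two of which are joined by an ear with between $|D|$ and $13r$ inner vertices.
\end{claim}

\begin{proof}
Since $|D|\le t$, there is a fan from $x$ to $C$ which has $\min\{|C|,\alpha-t\}$ paths and meets $D$ only in $x$. Let $X$ be the set of free ends of those of its paths that have length less than $3r$. Define $Y$ in the same way, using a fan from $y$. By Claim~\ref{claim:long},
\[
|X|,|Y|\ge\min\{|C|,\alpha-t\}-9t.
\]

Any two vertices $u,v\in X\cup Y$ are joined by an ear with between $1$ and $6r+d$ inner vertices, inside the union of $D$ and two fan paths. If $u^-v^-$ were an edge, then switching $u^-u$ and $v^-v$ for this edge and this ear would contradict \eqref{eq:stuck}. So $(X\cup Y)^-$ is independent. In particular $|X|\le|C|/2<|C|-9t$, which shows that the minimum above is $\alpha-t$. Also $|X\cup Y|\le\alpha$, so $Z=X\cap Y$ has size at least $2(\alpha-10t)-\alpha=\alpha-20t$.

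Let $u,v\in Z$ be distinct, and let $F$ be the union of the four fan paths from $x$ and $y$ to $u$ and $v$. No single vertex $w$ separates $\{x,y\}$ from $\{u,v\}$ in $F$. Indeed, by symmetry we may assume $w\ne x$, and then one of the two paths from $x$ avoids $w$. By Menger's theorem, $F$ contains two disjoint paths from $\{x,y\}$ to $\{u,v\}$. Together with $D$ they form a $uv$-ear, which has at least $|D|$ and at most $12r+d\le13r$ inner vertices.
\end{proof}

If an arc between two vertices of $Z$ has no edge in $E$, then it has at least $|D|$ inner vertices; otherwise, replacing it by the ear from Claim~\ref{claim:Z} would contradict \eqref{eq:stuck}. This has two consequences. First, considering the arcs between consecutive vertices of $Z$, we get
\begin{equation}\label{eq:D}
|C|\ge(|Z|-3t)\,|D|\ge\alpha|D|/2.
\end{equation}
Second, since the vertices of $Z$ are free, the arcs $C_{u^{-3}\to u}$ with $u\in Z$ are vertex-disjoint.

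Suppose that $u^{-i}v^{-j}$ is an edge, where $u,v\in Z$ are distinct and $i,j\in\{1,3\}$. Switch $C_{u^{-i}\to u}$ and $C_{v^{-j}\to v}$ for this edge and the $uv$-ear from Claim~\ref{claim:Z}. This loses at most four vertices and gains between $5$ and $13r$, contrary to \eqref{eq:stuck}. Hence every edge inside $Z^-\cup Z^{-3}$ has the form $u^{-3}u^-$ with $u\in Z$. As $|Z^-\cup Z^{-3}|=2|Z|\ge\alpha+2$, there are at least two such edges. Each gives a detour $u^{-3}u^{-2}u^-$ with no edge in $E$. Thus $C$ contains $t+2$ edge-disjoint detours, at least three of which have length $2$.

Now apply Proposition~\ref{prop:absorb} to $C$ and $x$, obtaining a path $Q$ and a cycle $C'$ of length $|C|+|Q|$. At most two detours are destroyed, so $C'$ is $t$-flexible. By the choice of $D$ and the bound $|Q|\le4\alpha$, we have $|D|\ge\min\{|Q|,d\}\ge d|Q|/(4\alpha)$. So \eqref{eq:D} gives $|Q|\le8|C|/d\le\eps|C|$, as required.
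\end{proof}

\section{Reaching the exact length}\label{sec:exact}

\subsection{Shortening a cycle that is too long}

We set aside about half of the cycle, containing at least half of the detours, and shorten the rest in small steps. Crossing chords were used for shortening in \cite[Lemma 2.8]{DMS1}, where they come from a minimum degree condition. Here they come from Proposition~\ref{prop:cross}.

\begin{proof}[Proof of Lemma~\ref{lem:over}]
Let $M=\max\{M(10^6),10\}$ and $\eps=1/M$. If $\eps\ell\le t$, then Proposition~\ref{prop:flex} applies, so assume that $\ell>Mt$.

Start with a detour of length $2$ among the $t$ given ones, and continue along $C$ to just beyond the opposite point, in either direction. Each of the given detours lies in one of the two resulting paths. So one of them is a $\ceil{t/2}$-flexible path $R$ with $|R|\le|C|/2+5$. Let $C'$ be a shortest cycle that contains $R$ and has length at least $\ell$. By Proposition~\ref{prop:flex}, it suffices to show that $|C'|\le\ell+t/2$.

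Suppose not, and put $h=\floor{t/16}>\alpha/10^6$. The path $C'-V(R)$ has at least $\ell-(1+\eps)\ell/2-5\ge\ell/4\ge4hM$ vertices, so it contains disjoint subpaths $P_1,\ldots,P_M$ with $4h$ vertices each. Every $P_i$ is induced, since a chord of $P_i$ would shorten $C'$ by between $1$ and $4h$, contrary to minimality. Among the $2h$ vertices in even positions on $P_i$, let $A_i$ be the first $h$ and $B_i$ the last $h$. Proposition~\ref{prop:cross} gives $i\ne j$ and edges $a_ia_j$ and $b_ib_j$, with $a_i\in A_i$, $a_j\in A_j$, $b_i\in B_i$ and $b_j\in B_j$. Switching $C'_{a_i\to b_i}$ and $C'_{a_j\to b_j}$ for these edges keeps $R$, and shortens $C'$ by at least $2$ and at most $8h\le t/2$. This again contradicts minimality.
\end{proof}

\subsection{Completing a cycle that is too short}

As in the proof of \cite[Lemma 4.2]{letzter}, we reserve three vertices that can be inserted one at a time. We obtain them by isolating them, which avoids a classification of the components outside the cycle.

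\begin{proof}[Proof of Lemma~\ref{lem:under}]
By the \emph{remainder} we mean the graph induced by the vertices outside the current cycle. We repeatedly \emph{absorb} a vertex $x$ of the remainder, using Proposition~\ref{prop:absorb}. Each absorption destroys at most two detours and adds at most four vertices to the cycle, all from the component of $x$ in the remainder. In particular, an isolated vertex of the remainder can be absorbed on its own, and it stays isolated until we choose to absorb it.

If the remainder has an edge, let $z$ be an end of a longest path in it. Then $z$ has between one and three neighbours in the remainder, so at most three absorptions avoiding $z$ make it isolated. Hence at most nine absorptions lead to a cycle $C'$, with $|C'|\le|C|+36$, whose remainder either has three isolated vertices, or is non-empty and has no edges.

Suppose that $|C'|\le\ell$. Absorb non-isolated vertices for as long as there are any and the length is at most $\ell-4$. The length is then at most $\ell$. Moreover, either all remaining vertices are isolated, or the length is at least $\ell-3$ and there are three isolated vertices. In both cases, absorbing isolated vertices one by one yields an $\ell$-cycle.

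Suppose that $|C'|>\ell$. After absorbing one isolated vertex if necessary, the length exceeds $\ell$ by an even number, which is at most $36$. At least $80$ of the original detours survive, and $40$ of these have the same length. Bypassing a suitable number of them yields an $\ell$-cycle.
\end{proof}

\section{Small independence number}\label{sec:small}

Lemma~\ref{lem:small} follows from \cite{CE,erdos}. We include a proof for completeness, and claim no novelty for it.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $m$ be large in terms of $\alpha$. We show that if $G$ has a cycle $C$ with $|C|\ge3m$, then it has a cycle of length $|C|-1$. Choose disjoint arcs $a_ib_ic_i$, for $1\le i\le m$, in order along $C$. Colour the pair $ij$ according to which of $a_ia_j$, $b_ib_j$, $c_ic_j$ is the first non-edge, and use a fourth colour if all three are edges. None of the first three colours contains a clique on $\alpha+1$ indices. So, by Ramsey's theorem, there is a triangle $i<j<k$ in the fourth colour. The cycle
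\[
(a_i\,a_k\,C_{a_k\leftarrow c_j}\,c_j\,c_i\,C_{c_i\to a_j}\,a_j\,b_j\,b_k\,c_k\,C_{c_k\to a_i}\,a_i)
\]
has vertex set $V(C)\setminus\{b_i\}$, as desired.

Starting from a triangle and applying Proposition~\ref{prop:absorb} repeatedly, we find a Hamilton cycle. Hence $G$ has cycles of all lengths from $3m$ to $n$. For large $n$, Ramsey's theorem gives a clique on $3m$ vertices, which supplies the other lengths.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have not tried to optimise any constants, and the use of Ramsey's theorem makes our $n_0$ enormous. As far as we know, the Jackson--Ordaz conjecture is still open for graphs of small order.

Our proof does not cover the case $\kappa(G)=\alpha(G)$ treated in \cite{LYZ}. Apart from providing a triangle, the strict inequality matters only in keeping the vertex $z$ out of the cycle in Proposition~\ref{prop:absorb}, and this is needed only for Lemma~\ref{lem:under}. A short replacement for that lemma would therefore be the main step towards a short proof of the stronger result.

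\begin{thebibliography}{99}
\small

\bibitem{bondy}
J.~A. Bondy, \emph{Pancyclic graphs I}, J. Combin. Theory Ser. B \textbf{11} (1971), 80--84.

\bibitem{BS}
J.~A. Bondy and M.~Simonovits, \emph{Cycles of even length in graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 97--105.

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s, \emph{A note on Hamiltonian circuits}, Discrete Math. \textbf{2} (1972), 111--113.

\bibitem{DMS1}
N.~Dragani\'c, D.~Munh\'a Correia, and B.~Sudakov, \emph{Chv\'atal--Erd\H{o}s condition for pancyclicity}, arXiv:2301.10190 (2023).

\bibitem{DMS2}
N.~Dragani\'c, D.~Munh\'a Correia, and B.~Sudakov, \emph{Pancyclicity of Hamiltonian graphs}, J. Eur. Math. Soc. \textbf{28} (2026), 4047--4062.

\bibitem{erdos}
P.~Erd\H{o}s, \emph{Some problems in graph theory}, Hypergraph Seminar, Lecture Notes in Math., vol.~411, Springer, 1974, pp.~187--190.

\bibitem{EFRS}
P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau, and R.~H. Schelp, \emph{On cycle-complete graph Ramsey numbers}, J. Graph Theory \textbf{2} (1978), 53--64.

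\bibitem{JO}
B.~Jackson and O.~Ordaz, \emph{Chv\'atal--Erd\H{o}s conditions for paths and cycles in graphs and digraphs. A survey}, Discrete Math. \textbf{84} (1990), 241--254.

\bibitem{KLS}
P.~Keevash, E.~Long, and J.~Skokan, \emph{Cycle-complete Ramsey numbers}, Int. Math. Res. Not. (2021), no.~1.

\bibitem{KS}
P.~Keevash and B.~Sudakov, \emph{Pancyclicity of Hamiltonian and highly connected graphs}, J. Combin. Theory Ser. B \textbf{100} (2010), 456--467.

\bibitem{letzter}
S.~Letzter, \emph{Pancyclicity of highly connected graphs}, J. Eur. Math. Soc. (2026), doi:10.4171/JEMS/1808. Statement numbers refer to arXiv:2306.12579.

\bibitem{LYZ}
Z.~Liu, C.~Yang, and Q.~Zeng, \emph{Pancyclicity of graphs containing a triangle under the Chv\'atal--Erd\H{o}s condition}, arXiv:2612.09849 (2026).

\end{thebibliography}

\end{document}
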